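\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\epsilon}

\title{Finding a most biased coin: optimality by a short induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each coin in an infinite collection is independently either heavy or light, and we wish to toss coins
until one of them is heavy with posterior probability at least $1-\delta$. Chandrasekaran and Karp showed
that always tossing the coin most likely to be heavy minimizes the expected number of tosses, from any
starting history. Their proof rests on an index theorem for Markov games. We give a short, self-contained
proof that uses no index. It is an induction on the number of tosses, in the style of Feldman's analysis
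of the two-armed bandit. The same induction shows that the strategy minimizes $\E\min(T,n)$ for every $n$,
where $T$ is the number of tosses.
\end{abstract}

\section{Introduction}

Searching for a biased coin is a basic pure exploration problem for multi-armed bandits. At each step one
must decide whether to learn more about a promising coin or to try another. Most results on this problem
determine the number of tosses up to constant or logarithmic factors \cite{MTN12,JHR16}. Exact optimality
is known in some Bayesian models. Lai, Poor, Xin and Georgiadis \cite{LPXG11} showed that a CUSUM test gives
the best trade-off between delay and error when an abandoned sequence cannot be revisited. Chandrasekaran and
Karp \cite{CK14} allowed revisits and arbitrary starting histories. They proved that the quickest way to reach a
given posterior probability is always to toss a \emph{leader}, that is, a coin that is currently most likely
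to be heavy.

The proof in \cite{CK14} has two parts. The first is the theorem of Dumitriu, Tetali and Winkler \cite{DTW03}
that a multitoken Markov game is solved by a form of the Gittins index. That theorem has to be extended to
infinitely many chains with infinitely many states. The second is a coupling of decision trees, which shows that
the index is monotone in the posterior. Banks and Sundaram \cite{BS92} had taken a similar route for discounted
bandits with arms of two types. The index theorem has elegant proofs \cite{Web92,Tsi94}, but on this route one
must still define the index through a stopping problem, prove the theorem, and prove monotonicity. We know of no
earlier proof of the result of \cite{CK14} that avoids these steps.

In this note we avoid all three. We single out one coin and ask how much more it costs to toss it first than to
toss the best of the others first. This difference is zero when the two coins are tied, by symmetry. A one-line
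recursion shows that it can only grow as the singled-out coin gets worse. So a coin that is behind is never
a better choice than a leader.

Inductions of this kind are classical for two-armed bandits. They go back to Feldman \cite{Fel62}, and the
recursion through the positive and negative parts of the difference is standard for two independent arms
\cite{Ber72,BF85}. See \cite{CLZ22} for a recent use of Feldman's method. We claim no novelty for the method.
We make two adjustments in order to apply it here. We freeze a coin when it reaches the threshold, which turns
the hitting time into a sum of costs. We also treat all coins but one as a single arm, which handles any number
of coins at once. Rodman \cite{Rod78} extended Feldman's theorem to two many-armed models; we have not
compared our second adjustment with his argument, and it may have a counterpart there.

\medskip
\noindent{\bf Setting.} Fix $\eps\in(0,1/2)$ and $p\in[\eps,1-\eps]$, and let $q=1-p$. A \emph{heavy} coin shows
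heads with probability $p+\eps$, and a \emph{light} coin with probability $p-\eps$. There are countably many
coins, each heavy with probability $\alpha$ independently of the others. A \emph{strategy} $\sigma$ chooses the
next coin to toss as a possibly randomized function of the history. Given a finite starting history, let
$T_\sigma$ be the number of further tosses until some coin has posterior probability at least
$\theta:=1-\delta$ of being heavy. A strategy is \emph{optimal} if it minimizes $\E T_\sigma$. We assume
$0<\alpha<\theta<1$, since for $\alpha\ge\theta$ no toss is needed and for $\alpha=0$ no strategy stops.

\subsection{Results}

Let $A$ be the algorithm of Section~\ref{sec:alg}. Our main result is a new proof of
\cite[Theorem 1]{CK14}, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For every starting history, every strategy $\sigma$ and every $n\ge 0$,
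\[
\E\min(T_A,n)\le \E\min(T_\sigma,n),\qquad\text{and consequently}\qquad \E T_A\le \E T_\sigma .
\]
This holds however $A$ breaks ties. When started on untossed coins, $A$ can be implemented so that it
selects each coin in $O(1)$ time.
\end{theorem}

For completeness we also give a short derivation of the bound on the number of tosses. Logarithms are natural.
Put
\[
\Delta_H=\log\frac{p+\eps}{p-\eps},\qquad \Delta_T=\log\frac{q+\eps}{q-\eps},\qquad
B=\log\frac{(1-\alpha)(1-\delta)}{\alpha\delta}.
\]

\begin{theorem}\label{thm:count}
Suppose $\eps<p<1-\eps$ and $B\ge\Delta_H$. Starting from untossed coins,
\[
\E T_A\le \frac{1}{2\eps^2}\left(\frac{1-\alpha}{\alpha}+\frac B2\right).
\]
\end{theorem}

This implies the bound $(16/\eps^2)((1-\alpha)/\alpha+B)$ of \cite[Theorem 2]{CK14}, whose hypothesis
$\delta\le\delta_0$ requires $\Delta_H,\Delta_T$ to be finite and $B\ge\Delta_H$.

\subsection{Algorithm}\label{sec:alg}

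If coin $i$ has shown $h_i$ heads and $t_i$ tails, its \emph{likelihood ratio} is
\[
L_i=\frac{(p+\eps)^{h_i}(q-\eps)^{t_i}}{(p-\eps)^{h_i}(q+\eps)^{t_i}}\in[0,\infty].
\]
All but finitely many coins have $L_i=1$, so a largest ratio exists. The algorithm is that of \cite{CK14}.

\begin{center}
\fbox{\parbox{5.6in}{
{\bf Algorithm $A$ (Likelihood-Toss)}
\begin{enumerate}
\item While $\max_i L_i<e^B$, toss a coin with the largest $L_i$ and update its ratio.
\item Return a coin with the largest $L_i$.
\end{enumerate}
}}
\end{center}

\section{Preliminaries}

The proof of Theorem~\ref{thm:main} uses no outside results. For Theorem~\ref{thm:count} we need two textbook
facts. \emph{Wald's identity} says that if $S_k$ is a sum of $k$ i.i.d.\ integrable variables of mean $\mu$, and
$\tau$ is a stopping time of finite mean, then $\E S_\tau=\mu\,\E\tau$. \emph{Pinsker's inequality} says that
for $a,b\in(0,1)$,
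\[
a\log\frac ab+(1-a)\log\frac{1-a}{1-b}\ge 2(a-b)^2 .
\]

\section{Correctness}

Given the types of the coins, the probability of a history is a product of one factor for each coin and a
factor, due to the strategy, that does not depend on the types. By Bayes' rule the types therefore remain
independent given the history, and the posterior probability $x_i$ that coin $i$ is heavy satisfies
\begin{equation}\label{eq:bayes}
\frac{x_i}{1-x_i}=\frac{\alpha}{1-\alpha}\,L_i .
\end{equation}
Thus $x_i$ increases with $L_i$, and $x_i\ge\theta$ exactly when $L_i\ge e^B$. So $A$ always tosses a leader, and
it stops as soon as some posterior reaches $\theta$.

\section{Optimality of the Algorithm}

Define the \emph{state} of coin $i$ to be $\min(x_i,\theta)\in[0,\theta]$. We write $x'$ for the random state that
follows state $x$ when the coin is tossed. If $0<x<\theta$, then
\[
x'=\begin{cases}
x^+ &\text{with probability } h(x):=p-\eps+2\eps x \quad\text{(heads)},\\
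x^- &\text{otherwise}\quad\text{(tails)}.
\end{cases}
\]
By \eqref{eq:bayes}, a head multiplies the odds $x/(1-x)$ by a constant greater than one, and a tail multiplies
them by a constant less than one. Hence $x^-\le x\le x^+$, and both $x^+$ and $x^-$ are nondecreasing in $x$.
A coin in state $0$ stays there. We \emph{freeze} a coin in state $\theta$ by setting $\theta'=\theta$.
We need only one property of this chain.

\begin{lemma}\label{lem:mono}
If $f:[0,\theta]\to\mathbb R$ is nonincreasing, then so is $x\mapsto\E f(x')$.
\end{lemma}

\begin{proof}
Let $x<z$. It suffices to couple the two tosses so that $x'\le z'$. This is automatic if $x=0$ or $z=\theta$.
Otherwise, since $h(x)\le h(z)$, we can make $z$ show heads whenever $x$ does. If $x$ shows heads, then
$x'=x^+\le z^+=z'$. If not, then $x'=x^-\le z^-\le z'$.
\end{proof}

A \emph{position} is a nonempty countable multiset of states with finitely many distinct values. The states of
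the coins after any finite history form a position. Consider the following game. In each round the player
chooses a coin, in state $x$ say, pays
\[
c(x)=\begin{cases}1&\text{if }x<\theta,\\ 0&\text{if }x=\theta,\end{cases}
\]
and replaces $x$ by $x'$. The game does not stop when a coin reaches $\theta$. Write $(x,Y)$ for the position
that consists of one coin in state $x$ together with the multiset $Y$. Let $V_n$ be the least expected cost of
$n$ rounds, as a function of the position. Then $V_0=0$, and conditioning on the first round gives
\begin{equation}\label{eq:bellman}
V_n(X)=\min_{(x,Y)=X}\ \bigl\{\,c(x)+\E V_{n-1}(x',Y)\,\bigr\}.
\end{equation}
The minimum is over finitely many values. By induction on $n$, a player who always chooses a minimizer has
expected cost exactly $V_n$.

\subsection{Proof of Optimality}

Let $Y$ be a position and let $y=\max Y$. Let $Y'$ be the random position obtained from $Y$ by replacing one copy
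of $y$ with $y'$. In position $(x,Y)$ we compare choosing $x$ with choosing $y$. For $n\ge1$, put
\[
F_n(x,Y)=c(x)+\E V_{n-1}(x',Y),\qquad G_n(x,Y)=c(y)+\E V_{n-1}(x,Y'),\qquad D_n=F_n-G_n .
\]

\begin{lemma}\label{lem:main}
For every $n\ge1$:
\begin{enumerate}
\item[(i)] for every position $Y$, the function $x\mapsto D_n(x,Y)$ is nonincreasing;
\item[(ii)] in every position, a coin of largest state attains the minimum in \eqref{eq:bellman}.
\end{enumerate}
\end{lemma}

\begin{proof}
First, (i) implies (ii) for the same $n$. If $x=y$, the two choices differ only in the name of the coin, so
$D_n(y,Y)=0$. By (i), $D_n(x,Y)\ge0$ whenever $x\le y$. Now take any position and any coin in it whose state
$x$ is not the largest, and let $Y$ consist of the other coins. Then $y$ is the largest state in the position,
and $F_n(x,Y)\ge G_n(x,Y)$ says that choosing $y$ is at least as good as choosing $x$. This is (ii).

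We prove (i) by induction. It holds for $n=1$, since $D_1(x,Y)=c(x)-c(y)$. Suppose that (i), and hence (ii), holds
for $n$. The largest state in $(x,Y)$ is $x$ or $y$, so by (ii),
\[
V_n=\min(F_n,G_n)=G_n+\min(D_n,0)=F_n-\max(D_n,0)
\]
at every pair $(x,Y)$. Substitute the expression with $G_n$ into the definition of $F_{n+1}$, and the expression
with $F_n$ into the definition of $G_{n+1}$. With $x'$ and $Y'$ independent, this gives
\begin{align*}
F_{n+1}(x,Y)&=c(x)+c(y)+\E V_{n-1}(x',Y')+\E\min\bigl(D_n(x',Y),0\bigr),\\
G_{n+1}(x,Y)&=c(y)+c(x)+\E V_{n-1}(x',Y')-\E\max\bigl(D_n(x,Y'),0\bigr).
\end{align*}
Subtracting,
\begin{equation}\label{eq:rec}
D_{n+1}(x,Y)=\E\min\bigl(D_n(x',Y),0\bigr)+\E\max\bigl(D_n(x,Y'),0\bigr).
\end{equation}
The first term is nonincreasing in $x$ by (i) and Lemma~\ref{lem:mono}. The second is nonincreasing in $x$ by
(i), because the law of $Y'$ does not depend on $x$. So (i) holds for $n+1$.
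\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the position given by the starting history. A strategy $\sigma$ yields a way to play the game: follow
$\sigma$ until some coin reaches $\theta$, and choose that coin from then on. Its first $n$ rounds cost
$\min(T_\sigma,n)$, so $\E\min(T_\sigma,n)\ge V_n(X)$. For $\sigma=A$ the player chooses a coin of largest state
in every round, so equality holds by Lemma~\ref{lem:main}(ii). This proves the first inequality. The second
follows by monotone convergence as $n\to\infty$.

For the running time, start from untossed coins and break ties in favor of the current coin. Every other coin is
then either untossed, with ratio $1$, or abandoned, with ratio less than $1$. So $A$ keeps the current coin
while its ratio is at least $1$, and otherwise takes the next untossed coin. This needs $O(1)$ arithmetic
operations per toss.
\end{proof}

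\section{Number of Coin Tosses}

We use the standard estimates for a sequential probability ratio test \cite{Wal47}. By Theorem~\ref{thm:main},
$\E T_A$ does not depend on how ties are broken, so we may take the implementation just described. It runs
independent trials, each on a new coin. Let $S_k$ be the logarithm of the coin's likelihood ratio after $k$
tosses. This is a walk from $0$ with steps $\Delta_H$ and $-\Delta_T$. The trial ends at the first time $\tau$ at
which $S_\tau\notin[0,B)$, and it \emph{succeeds} if $S_\tau\ge B$.

Write $\P_1,\E_1$ for a heavy coin and $\P_0,\E_0$ for a light one. The walk has drift $\mu_1$ under $\P_1$ and
$-\mu_0$ under $\P_0$, where
\[
\mu_1=(p+\eps)\Delta_H-(q-\eps)\Delta_T,\qquad \mu_0=(q+\eps)\Delta_T-(p-\eps)\Delta_H .
\]
Both are at least $8\eps^2$ by Pinsker's inequality.

\begin{lemma}\label{lem:trial}
Let $\pi=\P_1(S_\tau\ge B)$. Then $\pi>0$,
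\[
\E_1\tau\le\pi\,\frac{B+\Delta_H}{\mu_1}\qquad\text{and}\qquad \E_0\tau\le\pi\,\frac{1+\Delta_T}{\mu_0}.
\]
\end{lemma}

\begin{proof}
Let $N\ge\tau$ be the first time at which the walk, continued past $\tau$ if necessary, is negative. Wald's
identity at the times $\min(\tau,k)$ and $\min(N,k)$ gives, as $k\to\infty$, that
$\E_1\tau\le(B+\Delta_H)/\mu_1$ and $\E_0N\le\Delta_T/\mu_0$. So both means are finite. Applying the identity
at $\tau$ gives $\mu_1\E_1\tau=\E_1S_\tau\le\pi(B+\Delta_H)$, which is the first bound.

Let $U=-S_N\in(0,\Delta_T]$. The $\P_1$-probability of any sequence of $k$ outcomes is $e^{S_k}$ times its
$\P_0$-probability, so $\P_1(N<\infty)=\E_0e^{-U}$. If $N=\infty$ and $\tau<\infty$, the trial succeeds. Using
$1-e^{-u}\ge u/(1+u)$ and then Wald's identity at $N$,
\[
\pi\ge\E_0\bigl(1-e^{-U}\bigr)\ge\frac{\E_0U}{1+\Delta_T}=\frac{\mu_0\,\E_0N}{1+\Delta_T}
\ge\frac{\mu_0\,\E_0\tau}{1+\Delta_T}>0.\qedhere
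\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Each trial succeeds with probability at least $\alpha\pi$. By Wald's identity applied to the lengths of the
trials, and by Lemma~\ref{lem:trial},
\[
\E T_A\le\frac{\alpha\,\E_1\tau+(1-\alpha)\E_0\tau}{\alpha\pi}
\le\frac{B+\Delta_H}{\mu_1}+\frac{1-\alpha}{\alpha}\cdot\frac{1+\Delta_T}{\mu_0}.
\]
Since $\Delta_H\le B$, the first term is at most $B/(4\eps^2)$. For the second, $\log(1+u)\le u$ gives
$(p-\eps)\Delta_H\le2\eps$, so $2\eps\Delta_T\le(q+\eps)\Delta_T\le\mu_0+2\eps$. As $\eps<1/2$, it follows that
\[
\frac{1+\Delta_T}{\mu_0}\le\frac2{\mu_0}+\frac1{2\eps}\le\frac1{4\eps^2}+\frac1{2\eps}\le\frac1{2\eps^2}.\qedhere
\]
\end{proof}

\section{Discussion}

The proof of Lemma~\ref{lem:main} uses only that the coins move independently according to one chain, that this
chain satisfies Lemma~\ref{lem:mono}, and that $c$ is nonincreasing. In particular, tossing a leader is also
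optimal for the truncated costs when the collection of coins is finite. A nondecreasing concave function $\varphi$
on the nonnegative integers is a constant plus a nonnegative combination of the functions $t$ and $\min(t,n)$.
So Theorem~\ref{thm:main} shows that $A$ minimizes $\E\varphi(T_\sigma)$ for all such $\varphi$ at once.

Independence is needed for the cancellation that gives \eqref{eq:rec}. Our argument therefore does not settle
the question raised in \cite{CK14}, in which exactly one of finitely many coins is heavy. In the Brownian version
of that question, following the leader is not always optimal \cite{ERZ20}.

\end{document}
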